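\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathsf g}
\newcommand{\di}{\mathsf d}
\newcommand{\wei}{\mathfrak m}
\newcommand{\vol}{\mathrm{vol}_{\g}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ricn}{\mathrm{Ric}^{N,\wei}}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\ball}{\mathrm B}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof that $\BM(K,N)$ implies $\cd(K,N)$]
{A short proof that Brunn--Minkowski implies CD on weighted Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

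\begin{document}

\begin{abstract}
Magnabosco, Portinale and Rossi proved that a weighted Riemannian manifold
satisfying the Brunn--Minkowski inequality $\BM(K,N)$ is a $\cd(K,N)$ space.
We give a short proof of their theorem. We test the inequality on two small
concentric balls, each dilated by a factor of two from one endpoint of a geodesic.
For these sets, taking midpoints is vector addition to first order, whatever the
curvature. The Ricci tensor enters only through the expansion of the volume
element in normal coordinates.
\end{abstract}

\maketitle

\section{Introduction}

The curvature dimension condition $\cd(K,N)$ of Sturm \cite{Stu06a,Stu06b} and
Lott--Villani \cite{LV09} uses optimal transport to say that a metric measure
space has Ricci curvature at least $K$ and dimension at most $N$. On a weighted
Riemannian manifold it amounts to the pointwise bound $\Ricn\ge K$ for the
modified Ricci tensor. One of its first consequences is the inequality $\BM(K,N)$,
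a curved form of the Euclidean Brunn--Minkowski inequality
\[
 |(1-t)A+tB|^{\frac1n}\ge(1-t)|A|^{\frac1n}+t|B|^{\frac1n},
 \qquad A,B\subset\R^n\text{ compact and nonempty},\ t\in[0,1].
\]
Although $\BM(K,N)$ involves only distances and measures of sets, Magnabosco,
Portinale and Rossi \cite{MPR24a} showed that on manifolds it gives back the full
condition. The purpose of this note is to prove their theorem in a simpler way.

\begin{thm}[$\BM(K,N)\Rightarrow\cd(K,N)$, {\cite[Theorem~1.1]{MPR24a}}]
\label{thm:intro}
Fix $K\in\R$ and $N>1$. Consider a complete $n$-dimensional Riemannian manifold
$(M,\g)$, a function $V\in C^2(M)$ and the measure $\wei=e^{-V}\vol$. If
$(M,\di_\g,\wei)$ satisfies $\BM(K,N)$, then it satisfies $\cd(K,N)$. Hence the
two conditions are equivalent for such spaces.
\end{thm}

\subsection*{Relations with earlier proofs}
The proof in \cite{MPR24a} moves a small cube by an optimal transport map, and
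controls the Jacobian of this map by a Riccati equation and a comparison principle.
Its main step shows that the midpoints between the cube and its image have nearly
the same measure as the cube transported halfway. For this, the Hessian of the
squared distance is expanded, the cube is aligned with the eigenvectors of a
curvature operator, and errors are estimated jointly in the size of the cube and
in the length of the transport. Farooqui \cite{Far25} adapted the result to
spacetimes. Assouline \cite{Ass26} proved a version for magnetic geodesics, with
constant $V$ and $N=n$. His argument is described in \cite[Section~2.3]{Ass26} as
conceptually similar to that of \cite{MPR24a}, but shorter and free of optimal
transport, and he notes that his methods extend to weights.

Several ingredients below are borrowed. Testing the inequality near two points
$\gamma(\pm r)$ of a geodesic, with radii in the ratio $(1+sr):(1-sr)$, and then
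expanding in $r$, goes back to Sturm \cite{Stu06b} and Ohta \cite{Oht09}; see
Remark~\ref{rmk:SO}. The midpoint map is linearized in \cite{MPR24a}, and earlier
by Juillet \cite{Jui09,Jui21}, who paired a small ball with its geodesic inversion
to disprove $\BM(K,N)$ in sub-Riemannian geometry. Our Jacobians are, up to
normalization, the reciprocals of the volume distortion coefficients of
\cite{CMS01}. What this note contributes is a choice of test sets for which the
estimate of the midpoints needs no information on curvature.

\subsection*{Strategy of the proof of Theorem~\ref{thm:intro}}
Let $x_0$ be the midpoint of two nearby points $x_-$ and $x_+$. Let $D_\pm$ be the
geodesic dilation of ratio $2$ centered at $x_\mp$, which sends $x_0$ to $x_\pm$.
The operation
\[
 G(y,z):=\text{midpoint of $D_-(y)$ and $D_+(z)$}
\]
has $x_0$ as a two-sided unit. Thus, in coordinates centered at $x_0$, it equals
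$y+z$ to first order. If we dilate two balls around $x_0$ of radii $a_-\eps$ and
$a_+\eps$, all the midpoints therefore lie in the ball of radius
$(a_-+a_+)\eps+O(\eps^2)$. This observation replaces the main step of
\cite{MPR24a}. As $\eps\to0$, the Brunn--Minkowski inequality becomes an inequality
for the Jacobians of $D_\pm$ (Proposition~\ref{prop:key}). These are explicit,
since a dilation is linear in normal coordinates at its center, so there is no
differential equation to study. Letting $x_\pm\to x_0$ gives the curvature bound,
and with it the dimension bound $n\le N$. As in \cite{MPR24a}, we pass from
$\Ricn\ge K$ to $\cd(K,N)$ by the classical Theorem~\ref{thm:equiv}.

\subsection*{Open problems}
It is asked in \cite{MPR24a} whether Theorem~\ref{thm:intro} holds for essentially
non-branching metric measure spaces, where $\cd(K,N)$ is known to be equivalent to
a stronger form of $\BM(K,N)$ \cite{MPR24b}. Our argument differentiates the
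midpoint map and does not answer this question.

\section{Preliminaries}

We fix the notation and state the classical results that will be used.

\subsection{Riemannian manifolds}
Throughout, $(M,\g)$ is a smooth, connected, complete Riemannian manifold of
dimension $n\ge1$, with distance $\di=\di_\g$, and $\wei=e^{-V}\vol$ with
$V\in C^2(M)$. The injectivity radius is a positive continuous function on $M$.
If $\di(y,z)$ is less than the injectivity radius at $y$, there is exactly one
minimizing geodesic $[0,1]\to M$ from $y$ to $z$. Its initial velocity, denoted
$\log_yz$, is smooth in $(y,z)$.

In normal coordinates centered at $p$, the measure $\vol$ has density
\begin{equation}\label{eq:density}
 \omega_p(\xi)=1-\tfrac16\Ric_p(\xi,\xi)+O(\|\xi\|^3),\qquad \xi\in T_pM,\ \xi\to0,
\end{equation}
see \cite[Chapter~9]{Gra04}. The error is locally uniform in $p$, because
$(p,\xi)\mapsto\omega_p(\xi)$ is smooth near the zero section of $TM$.

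\begin{defn}[Modified Ricci bound]\label{def:ricci}
We write $\Ricn\ge K$ if either $N>n$ and
\[
 \Ric+\nabla^2V-\frac{dV\otimes dV}{N-n}\ge K\g,
\]
or $N=n$, the function $V$ is constant and $\Ric\ge K\g$.
\end{defn}

\subsection{The curvature dimension condition}
For $K\in\R$, $N>1$, $t\in[0,1]$ and $\theta\ge0$, put
$\alpha=\theta\sqrt{|K|/(N-1)}$. The \emph{distortion coefficients} are
\[
 \tau^{(t)}_{K,N}(\theta):=t^{\frac1N}
 \Big(\frac{\sin t\alpha}{\sin\alpha}\Big)^{1-\frac1N}
 \qquad\text{if }0<K\theta^2<(N-1)\pi^2 .
\]
If $K\theta^2<0$, replace $\sin$ by $\sinh$. The value is $t$ if $K\theta^2=0$, and
$+\infty$ if $K\theta^2\ge(N-1)\pi^2$. We abbreviate $\tau:=\tau^{(1/2)}_{K,N}$.
For small $r$, the double angle formula gives
$2\tau(2r)=\big(\cos(r\sqrt{|K|/(N-1)})\big)^{-(N-1)/N}$, with $\cosh$ in place of
$\cos$ if $K<0$. In all cases,
\begin{equation}\label{eq:tau}
 2\tau(2r)=1+\frac{K}{2N}r^2+O(r^4),\qquad r\to0 .
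\end{equation}

\begin{defn}[$\cd(K,N)$ condition]
The space $(M,\di,\wei)$ satisfies $\cd(K,N)$ if any two probability measures
$\rho_0\wei$, $\rho_1\wei$ with finite second moment are joined by a
$2$-Wasserstein geodesic $(\rho_t\wei)_{t\in[0,1]}$, with associated optimal plan
$\pi$, such that for all $t\in[0,1]$ and $N'\ge N$
\[
 \int\rho_t^{1-\frac1{N'}}d\wei\ge
 \int\Big[\tau^{(1-t)}_{K,N'}(\di(x,y))\,\rho_0(x)^{-\frac1{N'}}
 +\tau^{(t)}_{K,N'}(\di(x,y))\,\rho_1(y)^{-\frac1{N'}}\Big]d\pi(x,y).
\]
\end{defn}

We shall not work with this definition directly, thanks to the following result;
see also \cite[Chapters~17 and~29]{Vil09}.

\begin{thm}[\cite{Stu06b,LV09}]\label{thm:equiv}
Let $K\in\R$, $N>1$ and $N\ge n$. Then $(M,\di,\wei)$ satisfies $\cd(K,N)$ if and
only if $\Ricn\ge K$.
\end{thm}

\subsection{The Brunn--Minkowski inequality}
For $A,B\subset M$, let $M_t(A,B)$ be the set of all points $\sigma(t)$, where
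$\sigma\colon[0,1]\to M$ is a minimizing geodesic with $\sigma(0)\in A$ and
$\sigma(1)\in B$. Let $\Theta(A,B)$ be the infimum of $\di$ on $A\times B$ if
$K\ge0$, and its supremum if $K<0$.

\begin{defn}[$\BM(K,N)$ inequality]
The space $(M,\di,\wei)$ satisfies $\BM(K,N)$ if, for all nonempty Borel sets
$A,B\subset M$ and all $t\in(0,1)$,
\begin{equation}\label{eq:bm}
 \wei(M_t(A,B))^{\frac1N}\ge
 \tau^{(1-t)}_{K,N}(\Theta(A,B))\,\wei(A)^{\frac1N}
 +\tau^{(t)}_{K,N}(\Theta(A,B))\,\wei(B)^{\frac1N},
\end{equation}
with outer measure on the left when necessary.
\end{defn}

By \cite[Proposition~2.1]{Stu06b}, $\cd(K,N)$ implies $\BM(K,N)$. Together with
Theorem~\ref{thm:equiv}, this reduces Theorem~\ref{thm:intro} to the following
statement.

\begin{thm}[$\BM(K,N)\Rightarrow\Ricn\ge K$]\label{thm:main}
If $(M,\di,\wei)$ satisfies $\BM(K,N)$, with $K\in\R$ and $N>1$, then $N\ge n$ and
$\Ricn\ge K$.
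\end{thm}

\begin{rmk}\label{rmk:SO}
To derive the Ricci bound from $\cd(K,N)$, Sturm \cite[Theorem~1.7]{Stu06b} and
Ohta \cite[Theorem~1.2]{Oht09} apply \eqref{eq:bm} to two small metric balls. As
pointed out in \cite[Section~2.3]{MPR24a}, to obtain Theorem~\ref{thm:main} in
this way one must bound the measure of the \emph{whole} set of midpoints from
above. For our sets, this bound is the inclusion \eqref{eq:inclusion}.
\end{rmk}

\section{From Brunn--Minkowski to \texorpdfstring{$\cd$}{CD}}

Assume $\BM(K,N)$. Fix $x_0\in M$ and a unit vector $v\in T_{x_0}M$, and set
$\gamma(t):=\exp_{x_0}(tv)$. Choose $r_0>0$ so small that $4Kr_0^2<(N-1)\pi^2$ and
that the injectivity radius exceeds $2r_0$ on $U:=\{\di(x_0,\cdot)<r_0\}$. Any two
points $y,z\in U$ then have a unique midpoint
\[
 F(y,z):=\exp_y\big(\tfrac12\log_yz\big),
\]
and $F$ is smooth and symmetric on $U\times U$.

\subsection{Dilations and their volume distortion}
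For $r\in(0,r_0)$, define
\[
 x_\pm:=\gamma(\pm r),\qquad D_\pm(y):=\exp_{x_\mp}\big(2\log_{x_\mp}y\big).
\]
The vector $\xi_\pm:=\pm r\dot\gamma(\mp r)\in T_{x_\mp}M$ has norm $r<r_0$. In
normal coordinates centered at $x_\mp$, the points $x_0$ and $x_\pm$ are $\xi_\pm$
and $2\xi_\pm$, and near $x_0$ the map $D_\pm$ is multiplication by $2$. Hence
$\di(x_-,x_+)=2r$, the map $D_\pm$ is a diffeomorphism from a neighborhood of $x_0$
onto a neighborhood of $x_\pm$ in $U$, and for $y$ near $x_0$
\begin{equation}\label{eq:unit}
 D_\pm(x_0)=x_\pm,\qquad F(D_-(y),x_+)=y=F(x_-,D_+(y)).
\end{equation}

Let $J_\pm(r)$ be the Jacobian of $D_\pm$ at $x_0$ with respect to $\wei$. We read
it off in the same coordinates. By \eqref{eq:density}, and since
$\Ric(\xi_\pm,\xi_\pm)=r^2\Ric(v,v)+O(r^3)$,
\begin{equation}\label{eq:jac}
\begin{aligned}
 J_\pm(r)&=2^n\,\frac{e^{-V(x_\pm)}\,\omega_{x_\mp}(2\xi_\pm)}
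 {e^{-V(x_0)}\,\omega_{x_\mp}(\xi_\pm)}\\
 &=2^ne^{V(x_0)-V(x_\pm)}\Big(1-\frac{r^2}2\Ric(v,v)+O(r^3)\Big),
 \qquad r\to0 .
\end{aligned}
\end{equation}

\subsection{The choice of the sets}
In this subsection $r$ is fixed, and no estimate needs to be uniform in $r$.

\begin{prop}[Infinitesimal Brunn--Minkowski inequality]\label{prop:key}
For all $r\in(0,r_0)$ and $a_-,a_+>0$,
\begin{equation}\label{eq:key}
 (a_-+a_+)^{\frac nN}\ge\tau(2r)
 \Big[\big(a_-^nJ_-(r)\big)^{\frac1N}+\big(a_+^nJ_+(r)\big)^{\frac1N}\Big].
\end{equation}
\end{prop}

\begin{proof}
The map $G(y,z):=F(D_-(y),D_+(z))$ is smooth near $(x_0,x_0)$. By \eqref{eq:unit},
it satisfies $G(y,x_0)=y$ and $G(x_0,z)=z$, so both its partial differentials at
$(x_0,x_0)$ are the identity. In normal coordinates centered at $x_0$, Taylor's
formula gives
\[
 G(y,z)=y+z+O(\|y\|^2+\|z\|^2).
\]
Let $\ball_\eps$ be the closed metric ball of radius $\eps$ around $x_0$. For small
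$\eps$, it is the Euclidean ball of radius $\eps$ in these coordinates. The compact
sets $A_\pm:=D_\pm(\ball_{a_\pm\eps})$ therefore satisfy
\begin{equation}\label{eq:inclusion}
 M_{\frac12}(A_-,A_+)=G(\ball_{a_-\eps}\times\ball_{a_+\eps})
 \subset\ball_{(a_-+a_+)\eps+C\eps^2}
\end{equation}
for small $\eps$, with $C$ independent of $\eps$. As $\eps\to0$, we have
\[
 \frac{\wei(\ball_{(a_-+a_+)\eps+C\eps^2})}{\wei(\ball_\eps)}\to(a_-+a_+)^n,
 \qquad
 \frac{\wei(A_\pm)}{\wei(\ball_\eps)}\to a_\pm^nJ_\pm(r),
\]
the second limit by the change of variables formula. Moreover, $A_\pm$ shrinks to
$x_\pm$, so $\Theta(A_-,A_+)\to2r$, and $\tau$ is continuous at $2r$ by the choice
of $r_0$. Now apply \eqref{eq:bm} to $A_-$ and $A_+$ with $t=\frac12$, use
\eqref{eq:inclusion}, divide by $\wei(\ball_\eps)^{1/N}$ and let $\eps\to0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
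Fix $s\in\R$, put $\beta:=dV(v)$, and define for $t$ near $0$
\[
 f(t):=\Big((1+st)^n\,e^{V(x_0)-V(\gamma(t))}\Big)^{\frac1N}.
\]
This is a $C^2$ function with $f(0)=1$. The first two derivatives of $N\log f$ at
$0$ are $ns-\beta$ and $-ns^2-\nabla^2V(v,v)$, whence
\begin{equation}\label{eq:f}
 Nf''(0)=\frac{(ns-\beta)^2}N-ns^2-\nabla^2V(v,v).
\end{equation}
For small $r>0$, take $a_\pm=1\pm sr$ in \eqref{eq:key} and divide by $2^{n/N}$.
Using \eqref{eq:jac} and then \eqref{eq:tau}, we get
\begin{align*}
 1&\ge2\tau(2r)\,\frac{f(-r)+f(r)}2\,\Big(1-\frac{r^2}{2N}\Ric(v,v)\Big)+O(r^3)\\
 &=1+\frac{r^2}{2N}\big(K+Nf''(0)-\Ric(v,v)\big)+o(r^2).
\end{align*}
Thus $\Ric(v,v)-Nf''(0)\ge K$. By \eqref{eq:f}, this says that
\begin{equation}\label{eq:final}
 \Ric(v,v)+\nabla^2V(v,v)+\frac{n(N-n)s^2+2n\beta s-\beta^2}{N}\ge K
 \qquad\text{for every }s\in\R .
\end{equation}
The left-hand side is a polynomial in $s$ that is bounded below, so $N\ge n$.

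If $N>n$, the choice $s=-\beta/(N-n)$ gives
\[
 \Ric(v,v)+\nabla^2V(v,v)-\frac{\beta^2}{N-n}\ge K .
\]
As $x_0$ and $v$ are arbitrary, $\Ricn\ge K$.

If $N=n$, the polynomial is affine, so its slope $2\beta$ vanishes. As $x_0$ and
$v$ are arbitrary, $V$ is constant, and \eqref{eq:final} becomes $\Ric(v,v)\ge K$.
Again $\Ricn\ge K$.
\end{proof}

\begin{rmk}
The proof uses \eqref{eq:bm} only for $t=\frac12$, and only for compact sets in an
arbitrarily small neighborhood of each point. On a complete weighted manifold, this
local midpoint inequality therefore already implies $\cd(K,N)$, and hence the full
inequality $\BM(K,N)$.
\end{rmk}

\end{document}
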